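\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathfrak M}
\newcommand{\Ng}{\mathfrak N}
\newcommand{\ug}{\mathfrak u}
\newcommand{\A}{\mathcal A}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Pc}{\mathcal P}
\newcommand{\U}{\mathcal U}
\newcommand{\Ll}{\mathcal L}
\newcommand{\Oc}{\mathcal O}
\newcommand{\tH}{\widetilde{\mathcal H}}
\newcommand{\tom}{\widetilde{\boldsymbol\omega}}
\newcommand{\bs}{{\boldsymbol s}}
\newcommand{\bt}{{\boldsymbol t}}
\newcommand{\bmu}{{\boldsymbol m}}
\newcommand{\one}{{\bf 1}}
\newcommand{\tto}{\rightrightarrows}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}[section]
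\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Unitary orbits and the standard groupoid]{Two-Sided Unitary Orbits and\\ the Standard Groupoid of a von Neumann Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Belti\c t\u a and Odzijewicz on the standard form $(\M,\Hc,J,\Pc)$ of an arbitrary von Neumann algebra. The theorem says that polar decomposition identifies $\Hc$, through a weak immersion, with a Banach-Lie groupoid over the cone $\M_*^+$, and that the symplectic form of $\Hc$ pulls back to a multiplicative form whose reduction gives the symplectic structures of the groupoid orbits. We derive these assertions from one local cross-section for the two-sided action of the unitary group of $\M$. The argument needs no gauge groupoids, connection forms or modular automorphisms, and a Hahn-Banach argument replaces Takesaki's theorem on conditional expectations.
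\\
\emph{Keywords:} Banach-Lie groupoid, standard form, unitary orbit, momentum map, multiplicative form
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The Hilbert space of a standard form $(\M,\Hc,J,\Pc)$ of a von Neumann algebra is both a bimodule over $\M$ and a symplectic vector space. It is thus a natural meeting place for modular theory \cite{Ha75}, the Poisson geometry of preduals \cite{OR03,BR05}, and the theory of Banach-Lie groupoids \cite{OS,BGJP19}.

Belti\c t\u a and Odzijewicz \cite{BO} connected these subjects by the groupoid isomorphism
\begin{equation}\label{diagram}
\xymatrix{
\U(\M)\ast\M_*^+ \ar@<-.5ex>[d] \ar@<.5ex>[d] \ar[r]^{\qquad\Phi} & \Hc \ar@<-.5ex>[d] \ar@<.5ex>[d]\\
\M_*^+ \ar[r]^{\id} & \M_*^+}
\end{equation}
where $\U(\M)$ is the groupoid of partial isometries, acting on the positive normal functionals, and $\Phi(u,\rho)=u\rho^{1/2}$. Their main theorem states that \emph{the left-hand side of \eqref{diagram} is a Banach-Lie groupoid and $\Phi$ is a bijective weak immersion}, so that $\Hc$ acquires a finer manifold structure $\tH$ \cite[Ths.~3.6, 6.3, 6.8]{BO}. Moreover, \emph{the pull-back $\tom$ of the symplectic form of $\Hc$ to $\tH$ is multiplicative, the leaves of its kernel are the fibres of the target-source map, and it reduces to a weakly symplectic form on every groupoid orbit} \cite[Th.~5.2, Props.~6.11, 6.14]{BO}. We prove all of this in Theorems \ref{main1} and~\ref{main2}, for the same manifold structures and with no restriction on $\M$.

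The only earlier proof known to us is the one in \cite{BO}. It builds atlases on principal bundles and gauge groupoids, finds the kernel of $T\Phi$ by a positivity argument in $\Pc$, treats the orbits by means of a connection and its curvature, and checks multiplicativity by a computation with 1-forms in polar coordinates. Three observations make those steps unnecessary.
\begin{enumerate}[{\rm(a)}]
\item Near any of its points, $\U(\M)\ast\M_*^+$ is smoothly parametrized by pairs of unitaries $(a,b)$, and in these parameters $\Phi$ is just $(a,b)\mapsto a\gamma b^*$.
\item The source map is a continuous quadratic map on the whole of $\Hc$. Hence $\Ker T\Phi$ is tangent to the source fibres, and on these $\Phi$ is the restriction of an injective linear map.
\item Left and right multiplications commute, which gives $\tom=\bt^*\kappa-\bs^*\kappa$ for the Kirillov-Kostant-Souriau form $\kappa$. Multiplicativity and the kernel of $\tom$ can be read off this formula.
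\end{enumerate}
From modular theory we take only the bijection between $\Pc$ and $\M_*^+$, which is already needed to define $\Phi$. No result of \cite{BO} is assumed.

The ingredients have precedents, and our contribution is the way they are combined. The manifold structure of unitary orbits in $\M_*^+$ is due to Andruchow and Varela \cite{AV02} for faithful states and to Belti\c t\u a and Ratiu \cite{BR05} in general. That these orbits are the components of the groupoid orbits is a conclusion in \cite[Prop.~5.5]{BO} and the starting point here; see \cite{BL21} for a related study of normal operators. Our Lemma~\ref{split} follows Umegaki's idea of obtaining conditional expectations from a Radon-Nikodym theorem \cite{Um54}, with the separation argument used for Sakai's linear Radon-Nikodym theorem \cite[\S 1.24]{Sa}. Partial isometries were studied as homogeneous spaces for the two-sided unitary action by Andruchow, Corach and Mbekhta \cite{ACM05}. The computation behind~(c) is the classical one for momentum maps \cite{KKS78}; for matrices see \cite{SHK11,BW12,SV19}. The formula in (c) is itself in \cite[Props.~6.12, 6.14]{BO}, where it comes after multiplicativity. That forms of this shape are multiplicative is well known \cite{BuCWZ04}.

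{\bf Outline of this paper}.
Section~\ref{Sect2} lists the background that we use. In Section~\ref{Sect3} we construct the groupoid structure of $\Hc$ (Proposition~\ref{polar}) and the local cross-section (Lemma~\ref{key}), and deduce the first half of the main theorem (Theorem~\ref{main1}). Section~\ref{Sect4} contains the second half (Theorem~\ref{main2}) and the Poisson brackets on the orbits (Corollary~\ref{poisson}). Section~\ref{Sect5} describes the outcome for type~I factors.

\section{Preliminaries}\label{Sect2}

\subsection{Submersions and homogeneous spaces}\label{Subsect2.1}

Manifolds are smooth, Hausdorff, and modeled on real Banach spaces that may vary with the component. Submanifolds have complemented tangent spaces. A smooth map is a \emph{weak immersion} if all its tangent maps are injective. It is a \emph{submersion at $z$} if its tangent map at $z$ has a bounded linear right inverse or, equivalently, if it has a smooth local cross-section through~$z$. Fibres and fibre products of submersions are submanifolds \cite[\S 5]{Bou}. A \emph{Banach-Lie groupoid} is a groupoid whose arrows and objects form manifolds, whose source and target maps are submersions, and whose other structural maps are smooth.

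Composition with a local cross-section and the chain rule give the following descent principle.
\begin{itemize}
\item[(D)] Let $h$ be a submersion at $z$, and let $f$ be any map for which $f\circ h$ is smooth. Then $f$ is smooth near $h(z)$. If $f\circ h$ is a submersion at $z$, then $f$ is a submersion at $h(z)$.
\end{itemize}
We also use the quotient theorem \cite[Ch.~III, \S 1.6, Prop.~11]{BouLie}.
\begin{itemize}
\item[(Q)] If a subgroup $K$ of a Banach-Lie group $G$ is a submanifold, then $G/K$ has a unique manifold structure for which $G\to G/K$ is a submersion. The action of $G$ on $G/K$ is smooth.
\end{itemize}

\subsection{The standard form as a bimodule}\label{Subsect2.2}

Let $\M$ be a von Neumann algebra, $\M^h$ its self-adjoint part, and $G$ its unitary group. With the norm topology, $G$ is a Banach-Lie group with Lie algebra $\ug=i\M^h$. It is connected, since $G=\exp\ug$. For $\rho\in\M_*$ and $a,b,x\in\M$ we write $(a\rho b)(x):=\rho(bxa)$ and $[a,\rho]:=a\rho-\rho a$.

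Let $(\M,\Hc,J,\Pc)$ be a standard form \cite[Def.~2.1]{Ha75}, with scalar product linear in the second variable. Since $J$ is an antiunitary involution with $J\M J=\M'$, the formula $\gamma x:=Jx^*J\gamma$ makes $\Hc$ an $\M$-bimodule, and $J(x\gamma)=(J\gamma)x^*$. By the axioms of a standard form,
\[
J\xi=\xi\quad\text{and}\quad x\xi x^*\in\Pc\qquad(\xi\in\Pc,\ x\in\M).
\]
Define $\bt,\bs\colon\Hc\to\M_*^+$ by
\begin{equation}\label{ts}
\bt(\gamma)(x):=\langle\gamma\mid x\gamma\rangle,\qquad
\bs(\gamma)(x):=\langle\gamma\mid\gamma x\rangle=\bt(J\gamma)(x).
\end{equation}
By \cite[Lemma~2.10]{Ha75}, \emph{for each $\rho\in\M_*^+$ there is exactly one vector $\rho^{1/2}\in\Pc$ with $\bt(\rho^{1/2})=\rho$}. Then $\bs(\rho^{1/2})=\rho$ as well.

The support $p=\sigma_*(\rho)$ is the least projection of $\M$ that fixes $\rho^{1/2}$, that is, the projection onto $\overline{\M'\rho^{1/2}}=\overline{\rho^{1/2}\M}$. Hence
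\begin{equation}\label{supp}
\rho(x^*x)=0\iff x\rho^{1/2}=0\iff xp=0\qquad(x\in\M).
\end{equation}
It follows that $\sigma_*(a\rho a^*)=apa^*$ for $a\in G$, and that $\sigma_*(u\rho u^*)=uu^*$ if $u^*u=p$.

\section{The standard groupoid as a Banach-Lie groupoid}\label{Sect3}

We first transport the groupoid structure along the map $\Phi$ of \eqref{diagram}. We then put manifold structures on the base, on the source fibres, and on the space of arrows, in this order.

\subsection{Algebraic structure}\label{Subsect3.1}

The \emph{coadjoint action groupoid} over $\M_*^+$ is
\[
\A:=\U(\M)\ast\M_*^+=\{(u,\rho)\in\M\times\M_*^+: u^*u=\sigma_*(\rho)\},
\]
with source $\bs_*(u,\rho)=\rho$ and target $\bt_*(u,\rho)=u\rho u^*$. Its product, inverses and units are
\begin{equation}\label{ops}
(v,u\rho u^*)(u,\rho)=(vu,\rho),\quad (u,\rho)^{-1}=(u^*,u\rho u^*),\quad 1_\rho=(\sigma_*(\rho),\rho).
\end{equation}
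The group $G\times G$ acts on $\A$ by $(a,b)\cdot(u,\rho):=(aub^*,b\rho b^*)$.

The next statement is the familiar polar decomposition of vectors, with its usual proof (cf.\ \cite[Prop.~4.7]{BO}, where the argument is traced to Haagerup).

\begin{prop}\label{polar}
The map $\Phi\colon\A\to\Hc$, $\Phi(u,\rho):=u\rho^{1/2}$, is bijective. It carries $\bs_*$, $\bt_*$, the inversion, and the unit $1_\rho$ to $\bs$, $\bt$, $J$, and $\rho^{1/2}$, respectively. Moreover,
\begin{equation}\label{equiv}
\Phi(aub^*,b\rho b^*)=a\,\Phi(u,\rho)\,b^*\qquad(a,b\in G).
\end{equation}
\end{prop}

\begin{proof}
Put $\xi=\rho^{1/2}$ and $p=\sigma_*(\rho)$, so that $\Phi(1_\rho)=p\xi=\xi$. Let $u\in\M$ satisfy $u^*u\xi=\xi$. Applying $J$ gives $\xi u^*u=\xi$. As left and right multiplications commute, we get $\bs(u\xi)=\bs(\xi)=\rho$ and $\bt(u\xi u^*)=\bt(u\xi)=u\rho u^*$. Since $u\xi u^*\in\Pc$, this shows that
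\[
(u\rho u^*)^{1/2}=u\xi u^*.
\]
The case of a unitary yields \eqref{equiv}. The case $u^*u=p$ yields $\Phi(u^*,u\rho u^*)=\xi u^*=J(u\xi)$.

The vector $\gamma=\Phi(u,\rho)$ determines $\rho=\bs(\gamma)$, and then $u=up$ by \eqref{supp}. So $\Phi$ is injective. Given any $\gamma\in\Hc$, take $\rho:=\bs(\gamma)$. Then $\|\gamma x\|^2=\rho(xx^*)=\|\xi x\|^2$ for $x\in\M$, so $\xi x\mapsto\gamma x$ extends to a partial isometry $u$ with initial space $\overline{\xi\M}=p\Hc$. It commutes with the right multiplications, hence $u\in\M$ and $\Phi(u,\rho)=\gamma$.
\end{proof}

Thus $\Hc\tto\M_*^+$ is a groupoid, and $\Phi$ is an isomorphism, for the product
\[
\bmu(u_1\rho_1^{1/2},u_2\rho_2^{1/2}):=u_1u_2\rho_2^{1/2}\qquad\bigl((u_j,\rho_j)\in\A,\ \rho_1=u_2\rho_2u_2^*\bigr).
\]
This is the \emph{standard groupoid} of \cite{BO}.

\subsection{Smooth structure}\label{Subsect3.2}

For $\rho\in\M_*^+$, the centralizer
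\[
\M_\rho:=\{x\in\M:[x,\rho]=0\}=\{x\in\M:\rho(xy)=\rho(yx)\text{ for all }y\in\M\}
\]
is a von Neumann subalgebra of $\M$. Its unitary group is the stabilizer $G_\rho$ of $\rho$ in~$G$.

\begin{lem}\label{split}
The self-adjoint part of $\M_\rho$ has a closed complement in $\M^h$.
\end{lem}

\begin{proof}
Let $p=\sigma_*(\rho)$. The algebra $\M_\rho$ contains $(\one-p)\M(\one-p)$, and its unitaries commute with $p$ because they fix $\rho$. Hence $\M_\rho=\Ng\oplus(\one-p)\M(\one-p)$ with $\Ng:=p\M_\rho p$, and it suffices to complement $\Ng^h$ in $p\M^hp$.

For $x\in p\M^hp$ define a real functional on $\Ng^h$ by $f_x(y):=\rho(xy)$. The closed subspace $F:=\{x\in p\M^hp:f_x=0\}$ meets $\Ng^h$ only in $0$, by \eqref{supp}. If $\|x\|\le1$ and $y=y_+-y_-\in\Ng^h$, then
\[
f_x(y)=\rho(y_+^{1/2}xy_+^{1/2})-\rho(y_-^{1/2}xy_-^{1/2})\le\rho(|y|)=f_{\sgn y}(y).
\]
So no $y\in\Ng^h$ strictly separates $f_x$ from the convex set $\{f_z:z\in\Ng^h,\ \|z\|\le1\}$. This set is weak$^*$ compact, since $\rho$ is normal and the unit ball of $\Ng^h$ is $\sigma$-weakly compact. By the Hahn-Banach theorem $f_x=f_z$ for some $z\in\Ng^h$, that is, $x\in\Ng^h+F$.
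\end{proof}

The logarithm is a chart of $G$ at $\one$ which takes $G_\rho$ to $\ug\cap\M_\rho$. By Lemma~\ref{split}, $G_\rho$ is therefore a submanifold of $G$, and (Q) applies. \emph{From now on $\M_*^+$ is the manifold obtained as the disjoint union of the unitary orbits $G/G_\rho$.} All the maps
\[
\pi_\rho\colon G\to\M_*^+,\qquad\pi_\rho(a):=a\rho a^*,
\]
are submersions, since for points of one orbit they differ by right translations of $G$. As a map into the Banach space $\M_*$, too, $\pi_\rho$ is smooth, and its tangent map $x\mapsto[x,\rho]$ at $\one$ has kernel $\ug\cap\M_\rho=T_{\one}G_\rho$. By (D), \emph{the inclusion $\M_*^+\hookrightarrow\M_*$ is a weak immersion}, and we identify
\[
T_\rho\M_*^+=\{[x,\rho]:x\in\ug\}.
\]
Every groupoid orbit is open in $\M_*^+$. Indeed, it is a union of unitary orbits, because $a\rho a^*=\bt_*(a\sigma_*(\rho),\rho)$.

\begin{lem}\label{fibre}
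For a projection $p\in\M$, the set $P_p:=\{u\in\M:u^*u=p\}$ is a submanifold of $\M p$, hence of $\M$. For $u\in P_p$, the map $G\to P_p$, $a\mapsto au$, is a submersion at $\one$.
\end{lem}

\begin{proof}
At $u\in P_p$, the map $\M p\to p\M^hp$, $v\mapsto v^*v$, has tangent map $w\mapsto u^*w+w^*u$, with right inverse $h\mapsto uh/2$. So $P_p$ is a submanifold, and $T_uP_p=\{w\in\M p:w^*u\in\ug\}$. For $w\in T_uP_p$ the element
\[
x:=wu^*-uw^*+u(w^*u)u^*
\]
lies in $\ug$ and satisfies $xu=w$. This gives a bounded right inverse of $\ug\to T_uP_p$, $x\mapsto xu$.
\end{proof}

\begin{lem}\label{key}
The set $\A$ is a submanifold of $\M\times\M_*^+$. For each $(u,\rho)\in\A$ the orbit map
\[
\lambda\colon G\times G\to\A,\qquad\lambda(a,b):=(aub^*,b\rho b^*),
\]
is a submersion at $(\one,\one)$.
\end{lem}

\begin{proof}
Let $p=\sigma_*(\rho)$, and let $\beta\colon W\to G$ be a smooth local cross-section of $\pi_\rho$ with $\beta(\rho)=\one$. Then $\sigma_*(\varphi)=\beta(\varphi)p\beta(\varphi)^*$ for $\varphi\in W$. Hence the diffeomorphism $(v,\varphi)\mapsto(v\beta(\varphi),\varphi)$ of $\M\times W$ maps $\A\cap(\M\times W)$ onto $P_p\times W$, and $\A$ is a submanifold.

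By Lemma~\ref{fibre}, the map $a\mapsto au$ has a smooth local cross-section $\alpha$ with $\alpha(u)=\one$. Then
\[
(v,\varphi)\mapsto\bigl(\alpha(v\beta(\varphi)),\,\beta(\varphi)\bigr)
\]
is a smooth local cross-section of $\lambda$ through $(\one,\one)$.
\end{proof}

We can now prove the first half of the main theorem.

\begin{thm}\label{main1}
For every standard form $(\M,\Hc,J,\Pc)$ the following assertions hold.
\begin{enumerate}[{\rm(i)}]
\item\label{main1_i} $\U(\M)\ast\M_*^+\tto\M_*^+$ is a Banach-Lie groupoid, and $(\bt_*,\bs_*)$ is a submersion into $\M_*^+\times\M_*^+$.
\item\label{main1_ii} The groupoid isomorphism $\Phi\colon\U(\M)\ast\M_*^+\to\Hc$ is a bijective weak immersion.
\end{enumerate}
\end{thm}

\begin{proof}
Fix $(u,\rho)\in\A$, and put $\gamma=u\rho^{1/2}$ and $p=\sigma_*(\rho)$. With $\lambda$ as in Lemma~\ref{key}, the definitions and \eqref{equiv} give
\begin{equation}\label{param}
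(\bt_*,\bs_*)\circ\lambda=\pi_{u\rho u^*}\times\pi_\rho,\qquad(\Phi\circ\lambda)(a,b)=a\gamma b^*.
\end{equation}
Since $(u,\rho)$ is arbitrary, (D) shows that $(\bt_*,\bs_*)$ is a submersion and that $\Phi$ is smooth.

\eqref{main1_i} In particular $\bt_*$ and $\bs_*$ are submersions. The map $\sigma_*\colon\M_*^+\to\M$ is smooth by (D), because $\sigma_*(\pi_\rho(a))=apa^*$. So the three maps in \eqref{ops} are smooth into $\M\times\M_*^+$, hence into its submanifold $\A$.

\eqref{main1_ii} As a map between Banach spaces, $\bs\colon\Hc\to\M_*$ is continuous and quadratic, hence smooth. The composite $\bs\circ\Phi$ is $\bs_*$ followed by the weak immersion $\M_*^+\hookrightarrow\M_*$. A vector in $\Ker T_{(u,\rho)}\Phi$ is therefore tangent to the fibre $\bs_*^{-1}(\rho)=P_p\times\{\rho\}$. On this fibre $\Phi$ is the restriction of the bounded linear map $\M p\to\Hc$, $w\mapsto w\rho^{1/2}$, which is injective by \eqref{supp}. So the vector is zero.
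\end{proof}

Let $\tH$ be the set $\Hc$ with the manifold structure transported by $\Phi$. Then $\tH\tto\M_*^+$ is a Banach-Lie groupoid, and the identity map $\tH\to\Hc$ is a weak immersion. The orbits $G\gamma G$ are connected, and they are open in $\tH$ by Lemma~\ref{key}, so they are its connected components. Differentiating \eqref{param} at $(\one,\one)$, we obtain
\begin{equation}\label{tangent}
\begin{gathered}
T_\gamma\tH=\{x\gamma-\gamma y:x,y\in\ug\},\\
T_\gamma(\bt,\bs)(x\gamma-\gamma y)=\bigl([x,\bt(\gamma)],[y,\bs(\gamma)]\bigr).
\end{gathered}
\end{equation}

\begin{rem}\label{same}
Our manifold structures coincide with those of \cite{BO}, which are defined as follows. The groupoid $\U(\M)$ over the projection lattice $\Ll(\M)$ carries the atlas of \cite{OS}, and $P_p$ is a source fibre in it. The groupoid orbit $\Oc$ of a functional $\rho$ with support $p$ has the structure for which $P_p\to\Oc$, $u\mapsto u\rho u^*$, is a submersion. The arrows over $\Oc$ form the fibre product $\U(\M)\times_{\Ll(\M)}\Oc$.

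The charts of \cite{OS} have relatively norm-open domains. They and their inverses are built from algebraic operations and the maps
\[
q\mapsto x=qp(pqp)^{-1}\quad(\|q-p\|<1),\qquad x\mapsto x(x^*x)^{-1}x^*,\qquad x\mapsto x(x^*x)^{-1/2},
\]
with inverses taken in $p\M p$. So a map into $\U(\M)$ is smooth exactly when it is smooth into $\M$, and $P_p$ has the structure of Lemma~\ref{fibre}. Next, $P_p\to\Oc$ composed with $a\mapsto au$ is $\pi_{u\rho u^*}$. By (D) it is a surjective submersion for our structure too, so the two structures on $\Oc$ agree. Finally, for either structure on $\A$, a map into $\A$ is smooth exactly when its components in $\M$ and $\M_*^+$ are. Hence these structures agree as well.
\end{rem}

\section{Presymplectic geometry of the standard groupoid}\label{Sect4}

We give $\Hc$ the constant symplectic form $\omega(\xi,\eta):=2\operatorname{Im}\langle\xi\mid\eta\rangle$, and denote its pull-back to $\tH$ by $\tom$. Another normalization of $\omega$ would multiply all the forms below by the same constant. This section rests on the identity
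\begin{equation}\label{comm}
\omega(A_1\gamma,A_2\gamma)=i\langle\gamma\mid[A_1,A_2]\gamma\rangle,
\end{equation}
which holds for all $\gamma\in\Hc$ and all bounded skew-adjoint operators $A_1,A_2$ on $\Hc$.

\subsection{Weakly symplectic structure of the base}\label{Subsect4.1}

The following form is the Kirillov-Kostant-Souriau form of the unitary orbits \cite{OR03,BR05}.

\begin{lem}\label{kks}
The formula
\[
\kappa_\rho([x_1,\rho],[x_2,\rho]):=i\rho([x_1,x_2])\qquad(x_1,x_2\in\ug)
\]
defines a $G$-invariant weakly symplectic form $\kappa$ on $\M_*^+$, that is, a smooth closed 2-form with zero kernel.
\end{lem}

\begin{proof}
We have $\rho([x_1,x_2])=[x_2,\rho](x_1)=-[x_1,\rho](x_2)$. So $\kappa_\rho$ is well defined, and its kernel is zero because $\ug$ spans $\M$ over $\C$. Invariance is clear from the formula.

Let $\iota\colon G\to\Hc$, $\iota(a):=a\rho^{1/2}$. On tangent vectors $x_1a,x_2a\in T_aG$, both $\pi_\rho^*\kappa$ and $\iota^*\omega$ take the value $i(a\rho a^*)([x_1,x_2])$, the latter by \eqref{comm}. Hence $\kappa=(\iota\circ\beta)^*\omega$ on the domain of any local cross-section $\beta$ of $\pi_\rho$. Thus $\kappa$ is real, smooth and closed.
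\end{proof}

\begin{cor}\label{poisson}
Let $\M_*^h$ be the self-adjoint part of $\M_*$. For $f\in C^\infty(\M_*^h,\R)$, the restriction of $f$ to $\M_*^+$ has the Hamiltonian vector field $X_f(\rho):=[-i\,{\rm d}f(\rho),\rho]$, where ${\rm d}f(\rho)\in\M^h$. The values of these fields fill all tangent spaces, and
\[
\kappa_\rho(X_f,X_g)=-i\rho([{\rm d}f(\rho),{\rm d}g(\rho)]).
\]
Thus each groupoid orbit is included in the Lie-Poisson space $\M_*^h$ by a Poisson map.
\end{cor}

\begin{proof}
The field $X_f$ is smooth because the action of $G$ is. For $x\in\ug$ we have $\kappa_\rho(X_f,[x,\rho])=\rho([{\rm d}f(\rho),x])=[x,\rho]({\rm d}f(\rho))$, which is the derivative of $f$ along $[x,\rho]$. Taking $x=-i\,{\rm d}g(\rho)$ gives the bracket, and linear functions $f$ give all tangent vectors.
\end{proof}

\subsection{Multiplicativity and reduction}\label{Subsect4.2}

Write $\tH\ast\tH$ for the manifold of composable pairs. For a groupoid orbit $\Oc\subseteq\M_*^+$, the set $\tH_\Oc:=\bs^{-1}(\Oc)$ is an open transitive subgroupoid of $\tH$. Here is the second half of the main theorem.

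\begin{thm}\label{main2}
The closed 2-form $\tom$ on $\tH$ satisfies
\begin{equation}\label{cob}
\tom=\bt^*\kappa-\bs^*\kappa,
\end{equation}
and the following assertions hold.
\begin{enumerate}[{\rm(i)}]
\item\label{main2_i} The form $\tom$ is multiplicative: $\bmu^*\tom=\pr_1^*\tom+\pr_2^*\tom$ on $\tH\ast\tH$. Equivalently, the graph of $\bmu$ is an isotropic submanifold of $(\tH^3,\tom\oplus\tom\oplus(-\tom))$.
\item\label{main2_ii} For every groupoid orbit $\Oc$, the map $(\bt,\bs)\colon\tH_\Oc\to\Oc\times\Oc$ is a surjective submersion. Its fibres are connected and are the leaves of the distribution $\Ker\tom$.
\item\label{main2_iii} The weakly symplectic form $\kappa|_\Oc$ is the only 2-form on $\Oc$ for which \eqref{cob} holds on $\tH_\Oc$. It is the reduction of $\omega$: if $\rho\in\Oc$ has support $p$, then the pull-back of $\kappa$ by $P_p\ni u\mapsto u\rho u^*$ equals the pull-back of $\omega$ by $P_p\ni u\mapsto u\rho^{1/2}$.
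\end{enumerate}
\end{thm}

\begin{proof}
By \eqref{tangent}, any two vectors in $T_\gamma\tH$ can be written as $A_1\gamma$ and $A_2\gamma$, where $A_j\eta:=x_j\eta-\eta y_j$ with $x_j,y_j\in\ug$. The operators $A_j$ are skew-adjoint. Since left and right multiplications commute, $[A_1,A_2]\gamma=[x_1,x_2]\gamma-\gamma[y_1,y_2]$. So \eqref{comm} and \eqref{ts} give
\[
\omega(A_1\gamma,A_2\gamma)=i\,\bt(\gamma)([x_1,x_2])-i\,\bs(\gamma)([y_1,y_2]).
\]
By the second line of \eqref{tangent}, this is \eqref{cob}.

\eqref{main2_i} On $\tH\ast\tH$ we have $\bt\circ\bmu=\bt\circ\pr_1$, $\bs\circ\bmu=\bs\circ\pr_2$ and $\bs\circ\pr_1=\bt\circ\pr_2$. By \eqref{cob}, both sides of the asserted equality are $(\bt\circ\pr_1)^*\kappa-(\bs\circ\pr_2)^*\kappa$. The graph is a submanifold because $\bmu$ is smooth on the submanifold $\tH\ast\tH$ of $\tH^2$.

\eqref{main2_ii} The map is a submersion by Theorem~\ref{main1}, and it is onto because $\Oc$ is an orbit. By \eqref{cob}, $\tom$ is the pull-back under this submersion of the form $\kappa\oplus(-\kappa)$, which has zero kernel. Hence $\Ker\tom=\Ker T(\bt,\bs)$.

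The fibre of $(\bt_*,\bs_*)$ through $(u,\rho)$ is a translate of the isotropy group at $\rho$. It thus consists of the pairs $(uk,\rho)$ with $k^*k=p:=\sigma_*(\rho)$ and $k\rho k^*=\rho$. These conditions force $kk^*=\sigma_*(k\rho k^*)=p$, so they say exactly that $k$ is a unitary of the von Neumann algebra $p\M_\rho p$. Its unitary group is norm connected, hence the fibre is connected.

\eqref{main2_iii} Restrict \eqref{cob} to the fibre $\bs^{-1}(\rho)\cong P_p$. The term $\bs^*\kappa$ vanishes there, which leaves the stated equality of pull-backs. By \eqref{main2_ii}, $\bt\colon\bs^{-1}(\rho)\to\Oc$ is a surjective submersion, so this equality determines $\kappa|_\Oc$.
\end{proof}

In \cite[Prop.~6.14]{BO} the base is written as $\Pc$, with the manifold structure transported from $\M_*^+$. That version follows by transporting $\kappa$ along $\rho\mapsto\rho^{1/2}$ as well.

\section{An illustration: type I factors}\label{Sect5}

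Let $\M$ be the algebra of all bounded operators on a separable Hilbert space, acting by left multiplication on the space $\Hc$ of Hilbert-Schmidt operators. Identify normal functionals with trace-class operators. Then $x\gamma y$ and $\rho^{1/2}$ have their usual meanings, $\bt(\gamma)=\gamma\gamma^*$, and $\bs(\gamma)=\gamma^*\gamma$.

Two operators lie in the same component $G\gamma G$ of $\tH$ exactly when they have the same nonzero singular values, with the same multiplicities $m_1,m_2,\dots$, and the dimensions of $\Ker\gamma$ and of $\Ker\gamma^*$ are the same for both. By the proof of Theorem~\ref{main2}\eqref{main2_ii}, the leaf of $\Ker\tom$ through $\gamma$ is a copy of $\prod_k{\rm U}(m_k)$ with the operator norm topology. If $\gamma$ has infinite rank, then $T_\gamma\tH$ contains a copy of $\ell^\infty$, so its injective image in the separable space $\Hc$ cannot be closed. The word ``weak'' in Theorem~\ref{main1} therefore cannot be omitted.

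\begin{thebibliography}{99}

\bibitem{ACM05}
E.~Andruchow, G.~Corach, M.~Mbekhta,
{\it On the geometry of generalized inverses}.
Math. Nachr. {\bf 278} (2005), no. 7--8, 756--770.

\bibitem{AV02}
E.~Andruchow, A.~Varela,
{\it Homotopy of state orbits}.
J. Operator Theory {\bf 48} (2002); arXiv:math/9911124.

\bibitem{BW12}
C.~Balleier, T.~Wurzbacher,
{\it On the geometry and quantization of symplectic Howe pairs}.
Math. Z. {\bf 271} (2012), 577--591.

\bibitem{BGJP19}
D.~Belti\c t\u a, T.~Goli\'nski, G.~Jakimowicz, F.~Pelletier,
{\it Banach-Lie groupoids and generalized inversion}.
J. Funct. Anal. {\bf 276} (2019), no. 5, 1528--1574.

\bibitem{BL21}
D.~Belti\c t\u a, G.~Larotonda,
{\it Unitary group orbits versus groupoid orbits of normal operators}.
arXiv:2111.04238.

\bibitem{BO}
D.~Belti\c t\u a, A.~Odzijewicz,
{\it Poisson geometrical aspects of the Tomita-Takesaki modular theory}.
arXiv:1910.14466. Statement numbers refer to the revised version.

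\bibitem{BR05}
D.~Belti\c t\u a, T.S.~Ratiu,
{\it Symplectic leaves in real Banach Lie-Poisson spaces}.
Geom. Funct. Anal. {\bf 15} (2005), no. 4, 753--779.

\bibitem{BouLie}
N.~Bourbaki,
``Groupes et alg\`ebres de Lie. Chapitres 2 et 3.''
Hermann, Paris, 1972.

\bibitem{Bou}
N.~Bourbaki,
``Vari\'et\'es diff\'erentielles et analytiques. Fascicule de r\'esultats.''
Hermann, Paris, 1975.

\bibitem{BuCWZ04}
H.~Bursztyn, M.~Crainic, A.~Weinstein, C.~Zhu,
{\it Integration of twisted Dirac brackets}.
Duke Math. J. {\bf 123} (2004), no. 3, 549--607.

\bibitem{Ha75}
U.~Haagerup,
{\it The standard form of von Neumann algebras}.
Math. Scand. {\bf 37} (1975), no. 2, 271--283.

\bibitem{KKS78}
D.~Kazhdan, B.~Kostant, S.~Sternberg,
{\it Hamiltonian group actions and dynamical systems of Calogero type}.
Comm. Pure Appl. Math. {\bf 31} (1978), 481--507.

\bibitem{OR03}
A.~Odzijewicz, T.S.~Ratiu,
{\it Banach Lie-Poisson spaces and reduction}.
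Comm. Math. Phys. {\bf 243} (2003), no. 1, 1--54.

\bibitem{OS}
A.~Odzijewicz, A.~Sli\.zewska,
{\it Banach-Lie groupoids associated to $W^*$-algebras}.
J. Symplectic Geom. {\bf 14} (2016), no. 3, 687--736.

\bibitem{Sa}
S.~Sakai,
``$C^*$-algebras and $W^*$-algebras.''
Springer-Verlag, Berlin, 1998.

\bibitem{SHK11}
A.~Sawicki, A.~Huckleberry, M.~Ku\'s,
{\it Symplectic geometry of entanglement}.
Comm. Math. Phys. {\bf 305} (2011), 441--468; arXiv:1007.1844.

\bibitem{SV19}
P.~Skerritt, C.~Vizman,
{\it Dual pairs for matrix groups}.
J. Geom. Mech. {\bf 11} (2019), 255--275; arXiv:1805.01519.

\bibitem{Um54}
H.~Umegaki,
{\it Conditional expectation in an operator algebra}.
T\^ohoku Math. J. (2) {\bf 6} (1954), 177--181.

\end{thebibliography}

\end{document}
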